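\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\UB}{\mathcal{UB}}
\newcommand{\CAF}{R_{\mathrm{CAF}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Tighter Upper Bound on the Capacity of Primitive Relay Channels with I.I.D.\ Relay Output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an upper bound on the capacity of the relay channel in which
the relay sees the i.i.d.\ state $T$ of a channel $p(y|x,t)$ and
describes it to the receiver at rate $R_0$. For this model, Tandon and
Ulukus \cite{TU} improved on the cut-set bound, and El~Gamal, Gohari
and Nair \cite{EGN} improved on \cite{TU}. Our bound is never larger
than these bounds, and it can be smaller by an arbitrarily large
number of bits.

With the new bound we determine the capacity of an open set of
channels. For every full-support binary modulo-additive channel whose
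noise depends on $T$, and every $0<R_0<H(T)$, it meets the
compress-and-forward (CAF) rate for all sufficiently close channels,
symmetric or not. The earlier bounds are strictly loose on a nonempty
open subset of these channels. We also show that the conjecture of
Ahlswede and Han, that CAF is always optimal for this model, is false.
With binary alphabets, and with time sharing allowed, the capacity can
exceed the CAF rate by an arbitrarily large factor.
\end{abstract}

\section{Introduction}
The capacity of the relay channel is unknown even in the primitive
case, where the relay reaches the receiver through a separate
noiseless link of rate $R_0$. (A general formula was recently proposed
in \cite{Ponniah} and refuted in \cite{Shiu}.) This paper concerns
primitive relay channels whose relay observation $T$ is i.i.d.\ and
independent of the input $X$. The relay then knows nothing about the
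message, and can only tell the receiver about the state of the channel
$p(y|x,t)$. The model goes back to Ahlswede and Han \cite{AH} and to
Heegard and El~Gamal \cite{HE}. Ahlswede and Han conjectured that its
capacity is the rate of the compress-and-forward (CAF) scheme of
\cite{CE}.

The conjecture has been confirmed in several cases. Kim \cite{Kim}
treated channels in which $T$ is a function of $(X,Y)$, and found that
CAF meets the cut-set bound. Aleksic, Razaghi and Yu \cite{ARY}
treated modulo-additive channels, where CAF is optimal although the
cut-set bound can be loose. Tandon and Ulukus \cite{TU} gave one upper
bound, valid for every $p(y|x,t)$, which contains both results and
also settles a two-state erasure channel. Each of these capacity
results needs an exact functional relation or an exact symmetry, which
a small change of the transition probabilities destroys.

The best upper bound that we know of for this model is due to
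El~Gamal, Gohari and Nair \cite{EGN}. They strengthened the cut-set
bound for general relay channels and, using the auxiliary receiver
approach of \cite{GN}, obtained a bound for i.i.d.\ relay outputs that
strictly improves on \cite{TU}. Their method has since been carried
over to diamond networks \cite{GLL}. Their bound resembles the CAF
rate, except that the variable playing the role of the relay's
description may depend on $X$ as well as on $T$.

In this paper, we restrict that dependence. We combine the
single-letterization of \cite{EGN} with an auxiliary receiver that
observes a noisy copy of the state. The additional ingredient is a
Markov chain: the input-dependent variable can learn about $T$ only
through a description that is independent of $X$ and is paid for out
of $R_0$. The resulting bound contains that of \cite{EGN} as a special
case, and an explicit example shows that the difference is unbounded.

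We then use the bound to prove that CAF is optimal in a whole
neighborhood of any channel for which the bound of \cite{TU} is tight
in a suitably nondegenerate way. Binary modulo-additive channels are
of this kind. To our knowledge, this is the first capacity result for
an open set of channels in this model, apart from link rates that are
zero or already as good as infinite. Finally, we exhibit another open
set of binary channels on which CAF is not optimal, which disproves
the Ahlswede--Han conjecture.

\section{Relay Channel Model}\label{sec:model}
A channel consists of a distribution $p_T$ and transition
probabilities $p(y|x,t)$ on finite alphabets
$\mathcal X,\mathcal T,\mathcal Y$. Neighborhoods of a channel refer
to these probabilities, with the alphabets fixed. Logarithms are
natural unless we specify bits.

In a code of length $n$ and rate $R$, a message uniform over at least
$e^{nR}$ values is mapped to $X^n$. The sequence $T^n$ is i.i.d.\ with
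law $p_T$ and independent of the message, and $Y^n$ is drawn from
$\prod_i p(y_i|x_i,t_i)$. The relay sends a function $U$ of $T^n$ that
takes at most $e^{nR_0}$ values, and the receiver decodes from
$(Y^n,U)$. The capacity $\mathcal C$ is the supremum of the rates at
which the average error probability can be driven to zero.

The CAF rate with time sharing \cite{CE,AH} is
\begin{align}
\CAF&=\max\ I(X;Y|B,Q)\nonumber\\
&\qquad\text{s.t. } I(T;B|Y,Q)\le R_0\nonumber\\
&\qquad\text{over } p(q)p(x|q)p(t)p(b|t,q),\label{caf}
\end{align}
and $\mathcal C\ge\CAF$. We will use its dual form. For a distribution
$p(x)p(t)p(b|t)$ we have $I(T;B|Y)=I(T;B)-I(B;Y)$, and we define
\begin{align}
\Phi_\lambda(X,B)=I(X;Y|B)-\lambda I(T;B|Y),\qquad
c(\lambda)=\max_{p(x),\,p(b|t)}\Phi_\lambda(X,B).
\end{align}
By Carath\'eodory's theorem, bounded alphabets suffice for $B$ and
$Q$. Hence these maxima exist, and $\max_{p(b|t)}\Phi_\lambda$ is
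jointly continuous in the channel, the input distribution and
$\lambda$. Since $\CAF$ is concave and nondecreasing in $R_0$, for
$R_0>0$ we have
\begin{align}
\CAF=\min_{\lambda\ge0}\,[\,c(\lambda)+\lambda R_0\,].\label{dual}
\end{align}
In particular, $\CAF$ is upper semicontinuous in the channel.

We call a minimizer in (\ref{dual}) a \emph{slope} at $R_0$. If
$\lambda$ is a slope, an optimizer of (\ref{caf}) maximizes
$\Phi_\lambda$ for each value of $Q$, and it meets the constraint with
equality if $\lambda>0$. Slopes are at most $R_0^{-1}\log|\mathcal X|$
because $c\ge0$. By the continuity of $c$, if a sequence of channels
converges and their link rates converge to a positive limit, then
every limit point of their slopes is a slope of the limiting problem.

\section{A Tighter Upper Bound on the Capacity}\label{sec:bound}
Fix any channel $p(k|t)$ with a finite output alphabet. Given a code,
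pass $T^n$ through $n$ independent uses of this channel, with fresh
randomness, to obtain $K^n$. Define
\begin{align}
W_i=(U,K^{i-1}),\qquad A_i=X_{i+1}^n,\qquad B_i=T_{i+1}^n,\qquad V_i=Y_{i+1}^n,
\end{align}
so that $W_1=U$ and $W_{i+1}=(W_i,K_i)$. The pair $(X_i,A_i)$ is
independent of $(T_i,W_i,B_i)$. Given $(X^n,T^n,K^{i-1})$, the
variables $V_i,Y_i,K_i$ are produced by separate channel uses. The
joint distribution at time $i$ therefore has the form
\begin{align}
p(x_i,a_i)\,p(t_i)\,p(w_i,b_i|t_i)\,p(v_i|a_i,b_i)\,p(y_i|x_i,t_i)\,p(k_i|t_i).\label{fact}
\end{align}

We expand three quantities as telescoping sums, in the manner of the
Csisz\'ar sum identity \cite{CK}. The first is the rate. With
$\epsilon_n\to0$,
\begin{align}
n(R-\epsilon_n)&\le I(X^n;Y^n|U)\label{a1}\\
&=\sum_{i=1}^n\big[I(X_i,A_i;Y_i,V_i|W_i)-I(A_i;V_i|W_i,K_i)\big]\label{a2}\\
&=\sum_{i=1}^n\big[I(X_i,A_i;Y_i,V_i|W_i)-I(X_i,A_i;V_i|W_i,K_i)\big]\label{a3}\\
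&=\sum_{i=1}^n\big[I(X_i,A_i;Y_i,V_i|W_i)-I(X_i,A_i;K_i,V_i|W_i)\big]\label{a4}\\
&=\sum_{i=1}^n\big[I(X_i,A_i;Y_i|V_i,W_i)-I(X_i,A_i;K_i|V_i,W_i)\big],\label{a5}
\end{align}
where (\ref{a1}) uses Fano's inequality and the independence of $X^n$
and $U$. In (\ref{a2}), the negative term for index $i$ cancels the
positive term for index $i+1$, and it vanishes for $i=n$. Step
(\ref{a3}) uses the Markov chain $X_i\to A_i\to(V_i,W_i,K_i)$, which
can be read off (\ref{fact}), and (\ref{a4}) uses the independence of
$(X_i,A_i)$ and $(W_i,K_i)$.

The second quantity is the information that the output carries about
the relay's message:
\begin{align}
0\le I(U;Y^n)&=\sum_{i=1}^n\big[I(W_i;Y_i,V_i)-I(W_i,K_i;V_i)\big]\\
&=\sum_{i=1}^n\big[I(W_i;Y_i|V_i)-I(V_i;K_i|W_i)\big]\\
&\le\sum_{i=1}^n\big[I(V_i,W_i;Y_i)-I(V_i;K_i|W_i)\big].\label{b3}
\end{align}
The third is the link rate:
\begin{align}
nR_0\ge I(U;T^n)&=\sum_{i=1}^n\big[I(W_i;T_i,B_i)-I(W_i,K_i;B_i)\big]\\
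&=\sum_{i=1}^n\big[I(T_i;W_i)+I(W_i,K_i,T_i;B_i)-I(W_i,K_i;B_i)\big]\label{c2}\\
&=\sum_{i=1}^n\big[I(T_i;W_i)+I(T_i;B_i|K_i,W_i)\big],\label{c3}
\end{align}
where (\ref{c2}) holds because $T_i$ is independent of $B_i$ and
$K_i\to T_i\to(W_i,B_i)$ is a Markov chain.

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything
else, and put $X=X_Q$, $T=T_Q$, and so on. Then $T$ is independent of
$Q$. Collecting (\ref{fact}), (\ref{a5}), (\ref{b3}) and (\ref{c3})
gives our main result. \emph{For every channel and every $R_0\ge0$,}
\begin{align}
\mathcal C\le\UB:=\inf_{p(k|t)}\UB_K,
\end{align}
\emph{where, with all auxiliary variables on finite alphabets,}
\begin{align}
\UB_K&=\sup\ I(X,A;Y|V,W,Q)-I(X,A;K|V,W,Q)\nonumber\\
&\qquad\text{s.t. } I(V;K|W,Q)\le I(V,W;Y|Q)\nonumber\\
&\qquad\phantom{\text{s.t. }} I(T;W|Q)+I(T;B|K,W,Q)\le R_0\nonumber\\
&\qquad\text{over } p(q)p(x|q)p(t)p(w,b|t,q)\,p(a,v|x,w,b,q)\,p(y|x,t)p(k|t).\label{UB}
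\end{align}

We will evaluate the bound through its Lagrangian. For
$\lambda,\mu\ge0$ and a distribution of the form in (\ref{UB}) with
constant $Q$, let
\begin{align}
L_{\lambda,\mu}={}&I(X,A;Y|V,W)-I(X,A;K|V,W)+\mu\big[I(V,W;Y)-I(V;K|W)\big]\nonumber\\
&-\lambda\big[I(T;W)+I(T;B|K,W)\big].\label{L}
\end{align}
Every term in (\ref{UB}) is an average over $Q$, so
\begin{align}
\UB_K\le\lambda R_0+\sup L_{\lambda,\mu}.\label{lag}
\end{align}

We do not have exact cardinality bounds for $A$, $B$ and $V$, but
$\sup L_{\lambda,\mu}$ can be computed to any given accuracy.
Carath\'eodory's theorem allows $|\mathcal W|\le|\mathcal T|+1$. Next,
partition the simplex of distributions on $\mathcal X\times\mathcal T$
into small convex cells. Replace $V$ by the cell containing the
posterior of $(X,T)$ given $(V,W)$, and $A$ by the cell containing its
posterior given $(X,A,V,W)$. Each conditional entropy in (\ref{L})
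changes by at most the variation of an entropy over one cell. Finally,
replace $B$ by a table that holds one draw from $p(a,v|x,W,B)$ for each
$x$. This preserves the joint law of the other variables and does not
increase $I(T;B|K,W)$. All alphabet sizes are now bounded in terms of
the accuracy.

\section{Comparison with the Earlier Upper Bounds}\label{sec:comp}
The bound of Tandon and Ulukus \cite{TU} is\footnote{It is displayed
in \cite{TU} without $Q$. The proof given there yields the version
with $Q$, and $Q$ cannot be dropped. In bits, let $T$ be uniform on
$\{0,1\}^{4r}$ and $\mathcal X=\{0,1\}^r\sqcup\{0,1\}^{4r}$. A short
input is received perfectly. A long input yields $X\oplus T$, erased
with probability $1/2$. At $R_0=2r$, a constant $Q$ gives
$I(X;Y)+I(W;Y|X)\le r+1$, whereas time sharing achieves $3r/2$.}
\begin{align}
\UB_{\rm TU}&=\sup\ \min\{I(X,W;Y|Q),\,I(X;Y|T,Q)\}\nonumber\\
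&\qquad\text{s.t. } I(T;W|Q)\le R_0\nonumber\\
&\qquad\text{over } p(q)p(x|q)p(t)p(w|t,q),
\end{align}
and it does not exceed the cut-set bound $\mathcal{CS}$. The bound of
El~Gamal, Gohari and Nair \cite{EGN} for i.i.d.\ relay outputs
is\footnote{Expression (\ref{EGN}) restates the corollary of \cite{EGN}
for i.i.d.\ relay outputs from memory and in our notation. Our
comparisons are with (\ref{EGN}) as displayed, whose validity follows
from Section~\ref{sec:bound}, and with \cite[Proposition~1]{EGN}. We
do not analyze other specializations of the general auxiliary receiver
theorem of \cite{EGN}.}
\begin{align}
\UB_{\rm EGN}&=\sup\ I(X;Y|V,W,Q)-I(X;T|V,W,Q)\nonumber\\
&\qquad\text{s.t. } I(V,W;T|Q)-I(V,W;Y|Q)\le I(T;W|Q)\le R_0\nonumber\\
&\qquad\text{over } p(q)p(x|q)p(t)p(w|t,q)p(v|x,t,w,q).\label{EGN}
\end{align}
For our model, their bound for general primitive relay channels
\cite[Proposition~1]{EGN} is the supremum of $I(X;Y|V)-I(X;T|V)$ over
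$p(x)p(t)p(v|x,t)$ with $I(V;T)-I(V;Y)\le R_0$. Merging $(V,W,Q)$ into
one variable shows that it is at least $\UB_{\rm EGN}$.

Take $K=T$ in (\ref{UB}). Then $B$ costs nothing, so we may set $B=T$,
which permits every $p(a,v|x,t,w,q)$. A constant $A$ is optimal, since
$I(A;Y|X,V,W,Q)\le I(A;T|X,V,W,Q)$ by data processing. The constraints
reduce to those of (\ref{EGN}), and hence $\UB_T=\UB_{\rm EGN}$.

For completeness, we also compare (\ref{EGN}) with $\UB_{\rm TU}$.
Suppressing $Q$, any feasible point satisfies
\begin{align}
I(X;Y|V,W)-I(X;T|V,W)&\le I(X,V,W;Y)-I(X,V;T|W)\label{d1}\\
&=I(X,W;Y)+I(V;Y|X,W)-I(V;T|X,W)\label{d2}\\
&\le I(X,W;Y),
\end{align}
where (\ref{d1}) uses the constraint $I(V;T|W)\le I(V,W;Y)$ and
(\ref{d2}) uses $I(X;T|W)=0$. The left side is also at most
$I(X;Y|T,V,W)\le I(X;Y|T)$. Thus, for every channel and every $R_0$,
\begin{align}
\mathcal C\le\UB\le\UB_{\rm EGN}\le\UB_{\rm TU}\le\mathcal{CS}.\label{chain}
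\end{align}
In particular, $\UB$ is tight for the channels solved in
\cite{Kim,ARY,TU}.

\section{A Channel with Selectable Additive Noise}\label{sec:gap}
We will show that $\UB_{\rm EGN}-\UB$ can be arbitrarily large. In
this section, information is measured in bits. Let $r$ be a positive
integer, $N=2^{3r}$ and $R_0=2r$. The state $T=(T(1),\dots,T(N))$
consists of independent uniform words of $8r$ bits. The input
$X=(J,X')$ consists of an index $J\in\{1,\dots,N\}$ and a word of $8r$
bits. The output is
\begin{align}
Y=\big(J,\ X'\oplus T(J),\ S\big),
\end{align}
where $S$ equals $T$ with probability $1/2$ and is an erasure
otherwise.

In (\ref{EGN}), take $Q$ constant, $X$ uniform, $W$ equal to the first
$2r$ bits of $T(1)$, and $V=(J,T(J))$. Then $I(T;W)=R_0$, and
\begin{align}
I(V;T|W)&=8r-2r/N,\\
I(V,W;Y)&=3r+\tfrac12H(T(J),W|J)=8r-r/N,
\end{align}
so this point is feasible. It has $I(X;Y|V,W)=8r$ and $I(X;T|V,W)=0$.
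Therefore $\UB_{\rm EGN}\ge8r$.

For our bound, let $p(k|t)$ be the erasure channel from $T$ to $S$.
Write $p_j=\Pr(J=j)$ and $I_j=I(T(j);W,B)\in[0,8r]$. Then
\begin{align}
I(X,A;Y|V,W)-I(X,A;K|V,W)&=I(X,A;Y|S,V,W)\label{e1}\\
&\le H(J)+8r-H(Y|S,X,W,B)\label{e2}\\
&=H(J)+4r+\tfrac12\textstyle\sum_jp_jI_j,\label{e3}
\end{align}
where (\ref{e1}) holds because $K$ and $S$ have the same joint law
with $(X,A,V,W)$. For (\ref{e2}) we condition on $B$ in the negative
entropy and use $(A,V)\to(X,W,B)\to Y$, and (\ref{e3}) uses the
independence of $X$ and $(T,W,B)$. Since the words $T(j)$ are
independent,
\begin{align}
I(T;W)+I(T;B|K,W)\ge\tfrac12I(T;W,B)\ge\tfrac12\textstyle\sum_jI_j.
\end{align}
It follows that
\begin{align}
L_{1/4,\,0}\le4r+H(J)+4r\textstyle\sum_j\max\{p_j-\tfrac14,0\}.
\end{align}
If no $p_j$ exceeds $1/4$, the right side is at most $7r$. Otherwise,
between one and three of the $p_j$ do. Let $g$ be their total. Then
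$H(J)\le2+3r(1-g)$ and the sum is at most $g-1/4$, so the right side
is at most $6r+rg+2\le7r+2$. By (\ref{lag}),
\begin{align}
\UB\le\tfrac{15}{2}r+2,\qquad\text{whereas}\qquad\UB_{\rm EGN}\ge8r.
\end{align}
The new bound is thus at least $r/2-2$ bits below each of the earlier
bounds in (\ref{chain}).

\section{Capacity Result for an Open Set of Channels}\label{sec:open}
We will show that $\UB=\CAF$ in a neighborhood of every channel that
satisfies the regularity conditions below. Write $\pi_Z$ for the
posterior distribution of $T$ given a random variable $Z$, and
$\|\cdot\|$ for the Euclidean norm. For an input distribution $p(x)$
and a distribution $\eta$ on $\mathcal T$, define
\begin{align}
\nu_{x,\eta}(y)&=\textstyle\sum_t\eta(t)p(y|x,t),\qquad
\nu_\eta=\sum_xp(x)\nu_{x,\eta},\\
f(\eta)&=(1-\lambda)H(\nu_\eta)-\textstyle\sum_xp(x)H(\nu_{x,\eta})+\lambda H(\eta).
\end{align}
Expanding the mutual informations gives
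\begin{align}
\Phi_\lambda(X,B)&=\lambda[H(Y)-H(T)]+\E f(\pi_B)\label{phif}\\
&=I(X,B;Y)-\lambda I(T;B)-(1-\lambda)I(B;Y).\label{phiu}
\end{align}
As in \cite{WW}, the maximum of $\E f(\pi_B)$ over $p(b|t)$ is the
value at $p_T$ of the upper concave envelope of $f$. By a
\emph{tangent} we mean an affine function $\ell\ge f$ that takes this
value at $p_T$. One exists whenever $p_T$ has full support. Its
\emph{contact points} are the zeros of $\ell-f$, and $B$ is optimal if
and only if all its posteriors are contact points. Let
\begin{align}
u(\lambda)=\max_{p(x),\,p(b|t)}\big[I(X,B;Y)-\lambda I(T;B)\big],
\end{align}
which is the dual function of the first term of $\UB_{\rm TU}$. Like
$c$, it is continuous in the channel and in $\lambda$.

We call a channel \emph{regular at} $R_0>0$ if the following hold for
every slope $\lambda$ at $R_0$.
\begin{itemize}
\item[(R1)] All $p_T(t)$ and $p(y|x,t)$ are positive, and for each $x$
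the vectors $p(\cdot|x,t)$, $t\in\mathcal T$, are linearly independent.
\item[(R2)] $0<\lambda<1$ and $u(\lambda)=c(\lambda)$.
\item[(R3)] For every input distribution that occurs in a maximizer of
$\Phi_\lambda$, the output $Y$ is independent of $T$, and the Hessian
of $f$ along the simplex is nonsingular at all contact points of all
tangents.
\end{itemize}
Under (R1) and for $\lambda>0$, contact points lie in the interior of
the simplex. Indeed, $\lambda H(\eta)$ has infinite inward slope at
the boundary, while the other terms of $f$ are smooth.

We begin by choosing $K$. By (R1), there is $\sigma>0$ such that
$\|\nu_{x,\eta}-\nu_{x,\eta'}\|_1\ge\sigma\|\eta-\eta'\|$ for all
$x,\eta,\eta'$ and all channels near the given one. Fix
$\theta\in(0,1)$ with
\begin{align}
\frac{\theta^2|\mathcal T|}{1-\theta}+\frac{\theta^2}{2}\le\frac{\sigma^2}{2}.\label{theta}
\end{align}
Let $K$ equal $T$ with probability $\theta$, and let it be uniform on
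$\mathcal T$ otherwise.

Consider any such nearby channel, any $\lambda\in[0,1]$, and any
distribution in (\ref{L}). Put $\bar V=(V,W)$, $\bar A=(X,A,V,W)$ and
$\bar B=(W,B)$. The factorization in (\ref{UB}) makes $X$ independent
of $(T,\bar B)$ and gives the Markov chains $\bar A\to\bar B\to(T,K)$
and $\bar A\to(X,\bar B)\to Y$. Hence
\begin{align}
I(\bar A;Y|\bar V)&=I(X,\bar B;Y)-I(\bar B;Y|\bar A)-I(\bar V;Y),\\
I(T;W)+I(T;B|K,W)&=I(T;\bar B)-I(B;K|W),\\
I(B;K|W)-I(V;K|W)&=I(\bar A;K|\bar V)+I(\bar B;K|\bar A).
\end{align}
Substituting in (\ref{L}), we get
\begin{align}
L_{\lambda,\lambda}={}&I(X,\bar B;Y)-\lambda I(T;\bar B)-(1-\lambda)\big[I(\bar V;Y)+I(\bar A;K|\bar V)\big]\nonumber\\
&-I(\bar B;Y|\bar A)+\lambda I(\bar B;K|\bar A).\label{Lid}
\end{align}
The posterior of $T$ given $(\bar A,\bar B)$ is $\pi_{\bar B}$. Let
$\xi'=\E\|\pi_{\bar B}-\pi_{\bar A}\|^2$ and
$\xi''=\E\|\pi_{\bar A}-\pi_{\bar V}\|^2$. Then
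\begin{align}
I(\bar B;Y|\bar A)\ge\frac{\sigma^2}{2}\xi',\qquad
I(\bar A;K|\bar V)\ge\frac{\theta^2}{2}\xi'',\qquad
I(\bar B;K|\bar A)\le\frac{\theta^2|\mathcal T|}{1-\theta}\xi',\label{pinsker}
\end{align}
where the first two inequalities are Pinsker's, and the third bounds
relative entropy by $\chi^2$-divergence. Since
$\pi_{\bar A}=\E[\pi_{\bar B}|\bar A]$ and $\bar V$ is a function of
$\bar A$, we have
$\xi'+\xi''=\xi:=\E\|\pi_{\bar B}-\pi_{\bar V}\|^2$. Combining
(\ref{theta}), (\ref{Lid}) and (\ref{pinsker}), and then using
(\ref{phiu}),
\begin{align}
L_{\lambda,\lambda}&\le I(X,\bar B;Y)-\lambda I(T;\bar B)-(1-\lambda)\big[I(\bar V;Y)+\tfrac12\theta^2\xi\big]\label{key1}\\
&=\Phi_\lambda(X,\bar B)+(1-\lambda)\big[\Delta-\tfrac12\theta^2\xi\big],\label{key2}
\end{align}
where $\Delta=H(Y|\bar V)-H(Y|\bar B)$. The conditional law of $Y$
given $\bar B$ is $\nu_{\pi_{\bar B}}$, and entropy is at most cross
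entropy. So, for any distribution $\tau$ on $\mathcal T$ chosen as a
function of $\bar V$,
\begin{align}
\Delta\le\E\log\frac{\nu_{\pi_{\bar B}}(Y)}{\nu_\tau(Y)}.\label{gibbs}
\end{align}

Now suppose, for a contradiction, that a sequence of channels and link
rates converges to the regular pair, and that $\UB_K>\CAF$ for each
member. A subscript $n$ will refer to the $n$th member. Choose slopes
$\lambda_n$ and write $c_n$ for $c_n(\lambda_n)$. By (\ref{dual}) and
(\ref{lag}), there are distributions whose Lagrangians
$L_n=L_{\lambda_n,\lambda_n}$ satisfy
\begin{align}
L_n>c_n.\label{contra}
\end{align}
Passing to a subsequence, we may assume that $\lambda_n$ tends to a
slope $\lambda\in(0,1)$ of the regular channel and that the input
distributions tend to some $p(x)$.

We first identify $p(x)$. By (\ref{key1}) and (\ref{contra}),
\begin{align}
\tfrac12(1-\lambda_n)\theta^2\xi_n\le u_n(\lambda_n)-c_n,
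\end{align}
so (R2) gives $\xi_n\to0$. By (R1), $\log\nu_\eta(y)$ is Lipschitz in
$\eta$, uniformly in $n$. Taking $\tau=\pi_{\bar V}$ in (\ref{gibbs})
therefore gives $\Delta_n\le O(\sqrt{\xi_n})$. Then (\ref{key2}) shows
that $\Phi_{\lambda_n}(X,\bar B)\ge c(\lambda)-o(1)$. By continuity,
$p(x)$ occurs in a maximizer of $\Phi_\lambda$ for the regular
channel. By (R3), the limit of $\nu_\eta$ does not depend on $\eta$.
Consequently, there are $\epsilon_n\to0$ such that the $n$th channel
and input satisfy
\begin{align}
|\log\nu_\eta(y)-\log\nu_{\eta'}(y)|\le\epsilon_n\|\eta-\eta'\|
\quad\text{for all }y,\eta,\eta'.\label{lip}
\end{align}
Bounding relative entropy by its symmetrized version, we also get
\begin{align}
D(\nu_\eta\|\nu_{\eta'})\le\epsilon_n\|\eta-\eta'\|\,\|\nu_\eta-\nu_{\eta'}\|_1
\le\sqrt{|\mathcal T|}\,\epsilon_n\|\eta-\eta'\|^2.\label{lip2}
\end{align}

We next show that $\Phi_{\lambda_n}$ falls off quadratically as the
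posteriors move away from finitely many points. Let $\ell_n$ be a
tangent of $f_n$. These affine functions are uniformly bounded below
on the simplex, and uniformly bounded above at state distributions
that stay away from its boundary. Along a further subsequence they
converge, and by continuity the limit $\ell$ is a tangent of $f$. At
each of its contact points the Hessian of $f$ is negative
semidefinite, hence negative definite by (R3). The contact points are
therefore isolated, and finite in number.

Surround the contact points by disjoint closed balls in the interior
of the simplex, at mutual distances at least $d>0$. We have
$f_n\to f$ uniformly on the simplex, and with two derivatives on the
balls. If the balls are small enough, there is thus $\kappa>0$ such
that, for large $n$, the Hessian of $f_n$ is at most $-2\kappa$ times
the identity on the balls and $f_n-\ell_n\le-2\kappa$ outside them.
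Let $\mathcal S_n$ consist of the maximizers of $f_n-\ell_n$ on the
balls, one for each ball. Write $\hat\eta$ for a point of
$\mathcal S_n$ nearest to $\eta$. Then
\begin{align}
f_n(\eta)\le\ell_n(\eta)-\kappa\|\eta-\hat\eta\|^2\quad\text{for all }\eta.
\end{align}
On the balls this follows from strong concavity and $f_n\le\ell_n$,
and elsewhere from $\|\eta-\hat\eta\|^2\le2$. With
$\zeta_n=\E\|\pi_{\bar B}-\hat\pi_{\bar B}\|^2$, (\ref{phif}) now gives
\begin{align}
\Phi_{\lambda_n}(X,\bar B)\le c_n-\kappa\zeta_n.\label{decay}
\end{align}

Finally, we improve the estimate of $\Delta_n$ by taking
$\tau=\hat\pi_{\bar V}$ in (\ref{gibbs}). If
$\hat\pi_{\bar V}\ne\hat\pi_{\bar B}$, then
$\|\pi_{\bar V}-\hat\pi_{\bar B}\|\ge d/2$. By Markov's inequality,
this event has probability at most $8(\xi_n+\zeta_n)/d^2$. Therefore
\begin{align}
\Delta_n&\le\E D\big(\nu_{\pi_{\bar B}}\big\|\nu_{\hat\pi_{\bar B}}\big)
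+\E\log\frac{\nu_{\hat\pi_{\bar B}}(Y)}{\nu_{\hat\pi_{\bar V}}(Y)}\\
&\le\sqrt{|\mathcal T|}\,\epsilon_n\zeta_n+\frac{8\sqrt2\,\epsilon_n}{d^2}(\xi_n+\zeta_n),\label{round}
\end{align}
where (\ref{round}) uses (\ref{lip2}) for the first term and
(\ref{lip}) for the second. Substituting (\ref{decay}) and
(\ref{round}) in (\ref{key2}),
\begin{align}
L_n\le c_n-\kappa\zeta_n-\tfrac12(1-\lambda_n)\theta^2\xi_n+O(\epsilon_n)(\xi_n+\zeta_n).
\end{align}
The right side is at most $c_n$ for large $n$, which contradicts
(\ref{contra}).

We have proved the following. \emph{If a channel is regular at $R_0$,
then every sufficiently close channel, at every link rate sufficiently
close to $R_0$, satisfies}
\begin{align}
\mathcal C=\UB=\CAF.\label{capacity}
\end{align}

\section{Capacity of Nearly Modulo-Additive Relay Channels}\label{sec:mod}
Let $Y=X\oplus Z$, where $X$, $T$ and $Z$ are binary and $(T,Z)$ is
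independent of $X$. Assume that $T$ and $Z$ are dependent and that all
four of their joint probabilities are positive. We will verify that
this channel is regular at every $R_0\in(0,H(T))$. Condition (R1) is
immediate. It is known \cite{ARY} that
\begin{align}
\mathcal C=\CAF=\max_{p(b|t):\,I(T;B)\le R_0}\ \log2-H(Z|B),
\end{align}
with a uniform input. Let $B^*$ attain this maximum, and let $\lambda$
be a slope. Since $B^*$ does not determine $T$, strict concavity of
entropy gives $\CAF<\log2-H(Z|T)\le c(0)$. Hence $\lambda>0$. It
follows that $I(T;B^*)=R_0>0$, and that $B^*$ with the uniform input
maximizes $\Phi_\lambda$.

Identify $\eta$ with $\eta(1)$, and put $z_t=\Pr(Z=1|T=t)$ and
$z=z_0+(z_1-z_0)\eta$. For the uniform input,
\begin{align}
f(\eta)=(1-\lambda)\log2-h(z)+\lambda h(\eta),\qquad
f''(\eta)=\frac{(z_1-z_0)^2\eta(1-\eta)-\lambda z(1-z)}{\eta(1-\eta)z(1-z)},
\end{align}
where $h$ is the binary entropy function. The numerator is a nonzero
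polynomial of degree at most two. Every tangent has at least two
contact points, because the posteriors of $B^*$ are among them. By
Rolle's theorem, $f''$ has two zeros strictly between any two contact
points. There are thus exactly two contact points, $p_T$ lies strictly
between them, and $f''$ is nonzero at both. The law of total variance
gives $z(1-z)>(z_1-z_0)^2\eta(1-\eta)$, so $f''$ can have a zero only
if $\lambda<1$.

For an arbitrary input, both $\Phi_\lambda(X,B)$ and
$I(X,B;Y)-\lambda I(T;B)$ are at most $\log2-H(Z|B)-\lambda I(T;B)$,
with equality for the uniform input. This proves (R2). It also shows
that in any maximizer of $\Phi_\lambda$ we have $H(Y|B)=\log2$, and
that the posteriors of $B$ are the two contact points. Under at least
one of these $Z$ is not uniform, so $X$ must be uniform. This proves
(R3). \emph{Hence (\ref{capacity}) holds for all binary channels close
enough to the modulo-additive one.} By compactness, a single
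neighborhood serves all $R_0$ in a given compact subset of $(0,H(T))$.

We now show that the earlier bounds do not give this result. Let
$X\in\{0,1\}$ and $T,Y\in\{-1,1\}$, with $T$ uniform and
\begin{align}
p(y|x,t)=\tfrac12(1+\gamma_xty),\qquad\gamma_0=a,\quad\gamma_1=-b,\quad0<a,b<1.\label{ab}
\end{align}
For $b=a$ this is a modulo-additive channel, and for $b\ne a$ its noise
level depends on the input. Fix $a$ and $R_0\in(0,\log2)$. Take
$b\ne a$ so close to $a$ that (\ref{capacity}) holds and the slopes
are positive, and let $\lambda$ be a slope. Define
$\psi(s)=\log2-h(\frac{1+s}2)$. For $p=\Pr(X=0)$, let $m=pa-(1-p)b$
and
\begin{align}
F(p,s)=p\psi(as)+(1-p)\psi(bs)-\psi(ms),\qquad G(p,s)=\psi(s)-\psi(ms).
\end{align}
The quantities $I(X;Y|B)$ and $I(T;B|Y)$ are the averages of $F$ and
$G$ at $s=|\E[T|B]|$, and each $s\in[0,1]$ is realized by a binary
symmetric test channel. The capacity is therefore
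\begin{align}
\mathcal C=\max\big\{\E F(p_Q,s_Q):\ \E G(p_Q,s_Q)\le R_0\big\},\label{capab}
\end{align}
where $(p_Q,s_Q)$ is a finitely supported random point of $[0,1]^2$.

Fix an optimizer of (\ref{capab}). Its constraint is active, so one of
its points $(p,s)$ has $s>0$. This point maximizes $F-\lambda G$. We
have $s<1$ because $\psi'(1)=\infty$. We have $0<p<1$ because
otherwise $F-\lambda G<0$. Stationarity in $p$ reads
\begin{align}
\psi(as)-\psi(bs)=(1-\lambda)(a+b)\,s\,\psi'(ms),\label{statp}
\end{align}
and in particular $m\ne0$.

Now let the test channel depend on the input:
$p(v|x,t)=\frac12(1+s_xtv)$ for $v\in\{-1,1\}$. With $p_0=p$ and
$p_1=1-p$,
\begin{align}
\tilde G(s_0,s_1)&:=I(V;T)-I(V;Y)=\psi\big(\textstyle\sum_xp_xs_x\big)-\psi\big(\sum_xp_x\gamma_xs_x\big),\\
\tilde F(s_0,s_1)&:=I(X;Y|V)-I(X;T|V)=\textstyle\sum_xp_x[\psi(\gamma_xs_x)-\psi(s_x)]+\tilde G(s_0,s_1).
\end{align}
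On the diagonal these equal $G$ and $F$. At $(s,s)$,
\begin{align}
\frac{\partial(\tilde F-\lambda\tilde G)}{\partial s_x}
=p_x\big[\gamma_x\psi'(\gamma_xs)-(1-\lambda)\gamma_x\psi'(ms)-\lambda\psi'(s)\big].
\end{align}
The two derivatives sum to zero, by stationarity in $s$. If both
vanished, subtracting the brackets and using (\ref{statp}) would give
\begin{align}
as\,\psi'(as)-\psi(as)=bs\,\psi'(bs)-\psi(bs).
\end{align}
This is impossible, since $w\psi'(w)-\psi(w)$ has derivative
$w\psi''(w)>0$ on $(0,1)$. So the gradient of
$\tilde F-\lambda\tilde G$ is nonzero and orthogonal to $(1,1)$. The
derivative of $\tilde G$ along $(1,1)$ is $\psi'(s)-m\psi'(ms)>0$. The
gradients of $\tilde F$ and $\tilde G$ are thus linearly independent,
and some $(s_0,s_1)$ has $\tilde F>F(p,s)$ and $\tilde G<G(p,s)$.

It remains to supply the variable $W$ of (\ref{EGN}). For each value
$q$ of $Q$, let $B$ be the output of the symmetric test channel with
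parameter $s_q$. Obtain $W$ by erasing $B$ with probability
$\psi(m_qs_q)/\psi(s_q)$, taken to be $0$ if $s_q=0$. Then
$I(T;W|Q)=\E G=R_0$. Set $V=B$, except when $Q$ selects the point
$(p,s)$ above and $W$ is an erasure. On that event, which has positive
probability because $m\ne0$, draw $V$ from the test channel with
parameters $(s_0,s_1)$. Given $Q$, the erasure indicator is a function
of $W$ and is independent of $(X,T,Y)$. The objective in (\ref{EGN})
is therefore strictly larger than $\E F=\mathcal C$, and
$I(V,W;T|Q)-I(V,W;Y|Q)<R_0$.

We conclude that \emph{for every $a\in(0,1)$, every $R_0\in(0,\log2)$
and every $b\ne a$ close enough to $a$, the channel (\ref{ab})
satisfies}
\begin{align}
\mathcal C=\UB<\UB_{\rm EGN}\le\UB_{\rm TU}.\label{strict}
\end{align}
Slightly increasing the erasure probability at the point $(p,s)$ makes
both constraints of (\ref{EGN}) strict. Since $\CAF$ is upper
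semicontinuous, (\ref{strict}) then extends to an open neighborhood of
each such channel.

\section{A Counterexample to the Ahlswede--Han Conjecture}\label{sec:ah}
The conjecture of \cite{AH} asserts that $\mathcal C$ is given by
(\ref{caf}) with constant $Q$. We will disprove the weaker assertion
$\mathcal C=\CAF$. Let $X,T,Y\in\{-1,1\}$ with $T$ uniform. Fix
$\delta\in(0,1)$, put $\alpha=1-\delta$ and $R_0=\delta^2$, and choose
a positive integer $k$ and a number $\epsilon$ with
\begin{align}
\log(k+1)\le k\delta^2,\qquad0<\epsilon\le\delta/\sqrt k.\label{param}
\end{align}
The channel is
\begin{align}
p(y|x,t)=\tfrac12\big[1+y(\alpha t+\epsilon x)\big].
\end{align}
That is, $Y$ copies $T$ with probability $\alpha$, copies $X$ with
probability $\epsilon$, and is otherwise a fair coin.

We first bound the CAF rate. Take any feasible distribution in
(\ref{caf}) and let $\beta=\E[T|B,Q]$. Revealing whether $Y$ copied
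$T$ shows that $I(B;Y|Q)\le\alpha I(B;T|Q)$. Together with Pinsker's
inequality, this gives
\begin{align}
\delta^2\ge I(T;B|Y,Q)\ge\delta I(T;B|Q)\ge\tfrac12\delta\,\E\beta^2,
\end{align}
so $\E\beta^2\le2\delta$. Given $(X,B,Q)$, the output has the law
$\frac12[1+y(\alpha\beta+\epsilon X)]$. Its $\chi^2$-divergence from
the law $\frac12(1+y\alpha\beta)$, which does not depend on $X$, is
$\epsilon^2/(1-\alpha^2\beta^2)$. Hence
\begin{align}
I(X;Y|B,Q)\le\E\frac{\epsilon^2}{1-\alpha^2\beta^2}
\le\epsilon^2\Big(1+\frac{\alpha^2\,\E\beta^2}{1-\alpha^2}\Big)
\le\epsilon^2\Big(1+\frac{2\alpha^2}{1+\alpha}\Big)\le2\epsilon^2.\label{cafsmall}
\end{align}

We now describe a better scheme. The transmitter repeats each code
symbol $X$ over a block of $k$ channel uses, and the relay sends the
sum of the $k$ states in the block. This sum takes $k+1$ values, so
(\ref{param}) ensures that the link can carry it. The receiver
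computes $\Sigma=\sum_{i=1}^k(Y_i-\alpha T_i)$. From block to block,
$X\to\Sigma$ is a discrete memoryless channel. Given $X$, the summands
of $\Sigma$ are independent, with mean $\epsilon X$ and second moment
$1-\alpha^2$. Thus
\begin{align}
\E[X\Sigma]=k\epsilon,\qquad
\E\Sigma^2=k(2\delta-\delta^2)+k(k-1)\epsilon^2\le2k\delta.
\end{align}
For uniform $X$, Pinsker's inequality and the Cauchy--Schwarz
inequality give
\begin{align}
k\,\mathcal C\ge I(X;\Sigma)\ge\frac12\E\big[(\E[X|\Sigma])^2\big]
\ge\frac{(\E[X\Sigma])^2}{2\,\E\Sigma^2}\ge\frac{k\epsilon^2}{4\delta}.
\end{align}
Comparing with (\ref{cafsmall}), we obtain
\begin{align}
\mathcal C\ge\frac{\epsilon^2}{4\delta}\ge\frac{1}{8\delta}\,\CAF.
\end{align}
\emph{The conjecture therefore fails whenever $\delta<1/8$, and
$\mathcal C/\CAF$ is unbounded over channels with binary alphabets.}
One instance is $\delta=0.1$, $k=900$ and $\epsilon=1/300$, with
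$R_0=0.01$ nats. The rate of the scheme is continuous in the channel
and $\CAF$ is upper semicontinuous, so the conjecture also fails for
all nearby channels.

\section{Discussion}
The auxiliary receiver $K$ would be of no use without the factor
$p(a,v|x,w,b,q)$ in (\ref{UB}). If $V$ could depend on $T$ directly,
then by data processing every feasible point of (\ref{EGN}), with $A$
and $B$ constant, would be feasible for every $K$, with an objective
at least as large. Conversely, that factor is of no use when $K=T$,
because $B$ is then free. With a noisy $K$, inequality (\ref{key2})
charges for any difference between the posterior given $\bar V$ and
the posterior given the input-independent description $\bar B$. This
charge is what excludes the perturbation used in
Section~\ref{sec:mod}.

The scheme of Section~\ref{sec:ah} is a $k$-letter form of CAF. It
works because repetition leaves only one function of the states that
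the receiver needs. Sending such a statistic at almost zero rate is
familiar from multiterminal statistical inference \cite{HA}.
Multi-letter schemes are also known to improve on standard evaluations
of the Gaussian relay bounds \cite{EMZ} and on the Han--Kobayashi
region \cite{NXY}. We have not seen these ideas applied to the
Ahlswede--Han conjecture.

Our results have limits. The neighborhoods in Section~\ref{sec:open}
come from a compactness argument, and we have not estimated their
size. We do not claim that $\UB$ is tight in general, and we have not
determined the capacity of the channel $Y=TX+N$ studied in \cite{TU}.

\section{Conclusions}
We derived an upper bound for primitive relay channels with i.i.d.\
relay output that is at least as tight as those of \cite{TU} and
\cite{EGN}, and can be tighter by any number of bits. It gives the
capacity in a neighborhood of every regular channel, including the
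full-support binary modulo-additive channels with an informative
relay, and the earlier bounds are loose on an open part of these
neighborhoods.

We also showed that CAF can miss the capacity by an arbitrarily large
factor. Thus, already for binary alphabets and $R_0=0.01$, the set of
channels for which CAF with time sharing is optimal and the set for
which it is not both have nonempty interior.

\begin{thebibliography}{99}

\bibitem{TU}
R.~Tandon and S.~Ulukus.
\newblock A new upper bound on the capacity of a class of primitive relay channels.
\newblock arXiv:0810.0747, 2008.

\bibitem{EGN}
A.~El~Gamal, A.~Gohari, and C.~Nair.
\newblock A strengthened cutset upper bound on the capacity of the relay channel and applications.
\newblock {\em IEEE Trans. on Information Theory}, 68(8), 2022. arXiv:2101.11139.

\bibitem{Ponniah}
J.~Ponniah.
\newblock The capacity of the relay channel.
\newblock arXiv:2609.15709, 2026.

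\bibitem{Shiu}
C.~H.~M. Shiu.
\newblock Counterexample to a proposed capacity characterization of the relay channel.
\newblock arXiv:2609.18727, 2026.

\bibitem{AH}
R.~Ahlswede and T.~S. Han.
\newblock On source coding with side information via a multiple-access channel and related problems in multi-user information theory.
\newblock {\em IEEE Trans. on Information Theory}, 29(3):396--412, 1983.

\bibitem{HE}
C.~Heegard and A.~El~Gamal.
\newblock On the capacity of computer memory with defects.
\newblock {\em IEEE Trans. on Information Theory}, 29(5):731--739, 1983.

\bibitem{CE}
T.~M. Cover and A.~El~Gamal.
\newblock Capacity theorems for the relay channel.
\newblock {\em IEEE Trans. on Information Theory}, 25(5):572--584, 1979.

\bibitem{Kim}
Y.-H. Kim.
\newblock Capacity of a class of deterministic relay channels.
\newblock {\em IEEE Trans. on Information Theory}, 54(3):1328--1329, 2008.

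\bibitem{ARY}
M.~Aleksic, P.~Razaghi, and W.~Yu.
\newblock Capacity of a class of modulo-sum relay channels.
\newblock {\em IEEE Trans. on Information Theory}, 55(3), 2009. arXiv:0704.3591.

\bibitem{GN}
A.~Gohari and C.~Nair.
\newblock Outer bounds for multiuser settings: the auxiliary receiver approach.
\newblock {\em IEEE Trans. on Information Theory}, 68(2), 2022.

\bibitem{GLL}
D.~G\"und\"uz, Yanxiao Liu, and Yi~Liu.
\newblock An improved upper bound on the capacity of the primitive diamond relay channel.
\newblock arXiv:2610.12034, 2026.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner.
\newblock Broadcast channels with confidential messages.
\newblock {\em IEEE Trans. on Information Theory}, 24(3):339--348, 1978.

\bibitem{WW}
H.~S. Witsenhausen and A.~D. Wyner.
\newblock A conditional entropy bound for a pair of discrete random variables.
\newblock {\em IEEE Trans. on Information Theory}, 21(5):493--501, 1975.

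\bibitem{HA}
T.~S. Han and S.~Amari.
\newblock Statistical inference under multiterminal data compression.
\newblock {\em IEEE Trans. on Information Theory}, 44(6):2300--2324, 1998.

\bibitem{EMZ}
A.~El~Gamal, M.~Mohseni, and S.~Zahedi.
\newblock Bounds on capacity and minimum energy-per-bit for AWGN relay channels.
\newblock {\em IEEE Trans. on Information Theory}, 52(4):1545--1561, 2006.

\bibitem{NXY}
C.~Nair, L.~Xia, and M.~Yazdanpanah.
\newblock Sub-optimality of Han--Kobayashi achievable region for interference channels.
\newblock In {\em Proc. IEEE International Symposium on Information Theory}, 2015.

\end{thebibliography}
\end{document}
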